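# A short proof of the classification of auto-equivalences of $\mathcal C(\mathfrak g,k)$ in types $A$, $B$, $C$ and $G$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Edie-Michell's classification of the monoidal and braided auto-equivalences of the modular categories $\mathcal C(\mathfrak g,k)$ of types $A$, $B$, $C$ and $G_2$. One induction on the fusion graph, using only the fusion rules and twists, replaces all the planar algebra presentations in the original proof. Every calculation is done by hand.

## 1. Introduction

Let $\operatorname{Eq}$ be the group of isomorphism classes of monoidal auto-equivalences of $\mathcal C=\mathcal C(\mathfrak g,k)$, and let $\operatorname{EqBr}$ be the subgroup of braided ones.

**Theorem 1** (Edie-Michell, with an appendix by Gannon [EM]). *Let $k\ge1$.*

*For $\mathfrak g=\mathfrak{sl}_n$, write $n=n'n''$ with $n''=\gcd(n,k^\infty)$, and define:*

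- *$\delta=1$ if $n,k\ge3$, and $\delta=0$ otherwise;*
- *$p$, the number of odd primes dividing $n$ but not $k$;*
- *$t=1$ if $n$ is even and $k\equiv2\pmod 4$, or if $4\mid n$ and $k$ is odd, and $t=0$ otherwise.*

*If $n=k=2$, both groups are trivial. Otherwise $\operatorname{EqBr}\cong\mathbb Z_2^{\delta+p+t}$ and*
$$\operatorname{Eq}\cong\mathbb Z_2^\delta\times\mathbb Z_{n'}^\times\times\begin{cases}\mathbb Z_2\times\mathbb Z_{n''/2}&\text{if }\gcd(n,k)\equiv2\pmod 4,\\ \mathbb Z_{n''}&\text{otherwise.}\end{cases}$$

*For the other types, let $r\ge2$, and let $w$ be the number of distinct primes dividing $2r+1$.*

| $\mathfrak g$ | case | $\operatorname{Eq}$ | $\operatorname{EqBr}$ |
|---|---|---|---|
| $\mathfrak{so}_{2r+1}$ | $k=1$ | $1$ | $1$ |
| | $k=2$, all primes dividing $2r+1$ are $1\bmod4$ | $\mathbb Z_2^{w+1}$ | $\mathbb Z_2^{w-1}$ |
| | $k=2$, otherwise | $\mathbb Z_2^{w}$ | $\mathbb Z_2^{w-1}$ |
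| | $k\ge3$ even | $\mathbb Z_2$ | $1$ |
| | $k\ge3$ odd | $\mathbb Z_2$ | $\mathbb Z_2$ |
| $\mathfrak{sp}_{2r}$ | $r=k$ even | $\mathbb Z_2^2$ | $1$ |
| | $r=k$ odd | $\mathbb Z_2$ | $1$ |
| | $r\ne k$ and $rk$ odd, or $(r,k)=(2,1)$ | $1$ | $1$ |
| | $r\ne k$ and $4\mid rk$ | $\mathbb Z_2$ | $1$ |
| | $rk\equiv2\bmod4$ and $(r,k)\ne(2,1)$ | $\mathbb Z_2$ | $\mathbb Z_2$ |
| $\mathfrak g_2$ | $k=4$ | $\mathbb Z_2$ | $\mathbb Z_2$ |
| | $k\ne4$ | $1$ | $1$ |

Rank one is covered by type $A$, since $\mathfrak{so}_3\cong\mathfrak{sp}_2\cong\mathfrak{sl}_2$.

**Previous work.** Gannon [G] listed the automorphisms of the fusion rings in 2002. The problem solved in [EM] is to decide which of them lift to $\mathcal C$, and in how many ways. To my knowledge, [EM] contains the only proof of the whole theorem. That proof uses:

- presentations of several families of planar algebras, the $G_2$ case resting on then unpublished work of Ostrik and Snyder;
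- a computer solution of a polynomial system, and level-rank duality in type $A$;
- a classification of equivalences of graded extensions;
- a count in a Brauer–Picard group, and a computation of crossed braidings.

Generators for the morphisms of these categories have been obtained type by type, through Hecke algebras [KW], BMW algebras [TW] and spin dualities [W]. Martirosyan and Wenzl [MW] recently treated $G_2$ and proved a reconstruction theorem for it.

**What is new.** We start from Gannon's list, as [EM] does, but use none of the four tools above and none of these generation or reconstruction theorems. The main new step is a direct proof, for all four types and all levels, that $\mathcal C$ has a very small set of generating morphisms (§3). Uniqueness of lifts follows immediately, with no need to know any relations. Both non-lifting results then come from one short lemma (§5). Two of the exceptional lifts reduce to comparing values of closed diagrams (§6).

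Several ideas are borrowed. The identity behind Lemma 4 is the Jucys–Murphy relation, as used in [LR, MW]. Lemma 7 follows the viewpoint of [N]. The $G_2$ skein argument follows [K, MPS]. The simple current functors appear in [EM2]. The use of Tambara–Yamagami categories, the substitution $c\mapsto-c^{-1}$ and the description of the type $A$ group by units come from [EM] and its appendix.

## 2. Standard facts

We use the quantum group realisation of $\mathcal C$; see [BK, S, EGNO]. We write $XY$ for $X\otimes Y$ and $X^m$ for $X^{\otimes m}$.

Normalise long roots to have square length $2$. Put $\kappa=k+h^\vee$ and $\mathbf e(x)=\exp(2\pi ix/\kappa)$. The simple objects $V_\lambda$ are indexed by the set $P_k$ of weights satisfying
$$0<\langle\lambda+\rho,\alpha\rangle<\kappa\quad\text{for all positive roots }\alpha.\tag{1}$$

We use the unique spherical structure with positive dimensions. Every monoidal auto-equivalence preserves it, so braided ones preserve the twists
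$$\theta_\lambda=\mathbf e\big(\tfrac12\langle\lambda,\lambda+2\rho\rangle\big).\tag{2}$$
For simple $X,Y$, the double braiding acts on a simple summand $Z\subset XY$ by $\theta_Z/(\theta_X\theta_Y)$.

In the classical types we use the usual coordinates $\lambda=\sum\lambda_i\varepsilon_i$. In type $G$ we write $(a,b)=a\Lambda_1+b\Lambda_2$, with $\alpha_1=(2,-1)$ short. Then $\langle\lambda+\rho,\alpha_1\rangle=(a+1)/3$ and $\langle\lambda+\rho,\alpha_2\rangle=b+1$.

**Fusion with $V$.** Let $\omega=\Lambda_1$ and $V=V_\omega$. The quantum Racah formula gives
$$V_\lambda V=\bigoplus_u V_{\lambda+u},$$
summed without multiplicity over the weights $u$ of $V$ with $\lambda+u\in P_k$. The weight $u=0$ occurs only in types $B$ and $G$, and is omitted when $\lambda$ is orthogonal to the short simple root.

So the summands $U$ of $V^2$ are among $2\omega$, $2\omega-\alpha_1$, $0$ (types $B,C,G$) and $\omega$ (type $G$). Write the scalar by which $c_{V,V}^2$ acts on $U$ as $\mathbf e(|\omega|^2-z_U)$. By (2),
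$$z_{2\omega}=0,\qquad z_{2\omega-\alpha_1}=|\alpha_1|^2,\qquad z_\omega=8/3\ \text{ in type }G.\tag{3}$$

**The generator $W$.** Let $W$ be the spinor object $S$ in type $B$, and let $W=V$ otherwise. Every simple object occurs in a power of $W$, and $W^2$ is multiplicity free. Put $n=2$ outside type $A$. Then $\operatorname{Hom}(\mathbf 1,W^n)$ is one-dimensional in all types.

**Simple currents.** In types $A,B,C$, the category is $\mathbb Z_n$-graded with $\deg W=1$. The object $J=V_{k\Lambda_1}$ (types $A,B$) or $J=V_{k\Lambda_r}$ (type $C$) is invertible of order $n$. Its double braiding with $W$ is $\exp(-2\pi i/n)$, and
$$\theta_{J^a}=e^{\pi ika(n-a)/n}\ \ (A),\qquad \theta_J=(-1)^k\ \ (B),\qquad \theta_J=i^{rk}\ \ (C).\tag{4}$$
For simple $X$, put $\pi_a(X)=J^{a\deg X}X$.

**Type $B$ at level $2$.** Put $N=2r+1$. The simple objects are $\mathbf 1,J$, the objects $S,JS$ of dimension $\sqrt N$, and objects $Y_j=Y_{-j}$ of dimension $2$ for $0\ne j\in\mathbb Z_N$. With $Y_0=\mathbf 1\oplus J$,
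$$Y_iY_j=Y_{i+j}\oplus Y_{i-j},\qquad S^2=\mathbf 1\oplus Y_1\oplus\dots\oplus Y_r,\qquad \theta_{Y_j}=e^{2\pi irj^2/N}.\tag{5}$$

**Theorem 2** (Gannon [G, §3]). *The group of permutations of the simple objects that preserve the fusion rules is generated by the following.*

- *Type $A$: duality, and the $\pi_a$ with $\gcd(1+ka,n)=1$.*
- *Type $B$: $\pi_1$ and, if $k=2$, the maps $\sigma_s:Y_j\mapsto Y_{sj}$ for $s\in\mathbb Z_N^\times/\{\pm1\}$, which fix the other objects.*
- *Type $C$: $\pi_1$ if $rk$ is even, and transposition of Young diagrams if $r=k$. These commute and square to the identity.*
- *Type $G$: for $k=3$, the cycle $(\Lambda_1\ \Lambda_2\ 3\Lambda_1)$; for $k=4$, the involution $(\Lambda_1\ 2\Lambda_2)(\Lambda_2\ 4\Lambda_1)$; otherwise nothing.*

## 3. Generators, and uniqueness of lifts

Call a morphism between powers of $W$ *elementary* if it is obtained by composition, tensor product and linear combination from identities and the spaces
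$$\operatorname{End}(W^2),\qquad\operatorname{Hom}(\mathbf 1,W^n),\qquad\operatorname{Hom}(W^n,\mathbf 1).$$
In type $G$ we also allow the one-dimensional spaces $\operatorname{Hom}(W,W^2)$ and $\operatorname{Hom}(W^2,W)$.

**Theorem 3.** *Every morphism between powers of $W$ is elementary.*

### Setting up the proof

Let $\mathcal E$ be the idempotent completion of the category of elementary morphisms. It maps faithfully to $\mathcal C$, and we call its morphisms elementary too. It contains $V$, which in type $B$ is a summand of $S^2$, and all braidings of its objects. Outside type $A$ it contains the cups and caps of $W$, and hence those of $V$. So bending these strands preserves elementary morphisms.

Consider the directed graph of multiplication by $V$ on the vertices below. An edge $\lambda\to\lambda+u$ has *step* $u$. In type $A$, a partition stands for the corresponding weight.

| type | vertices | height | upward steps | flat steps |
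|---|---|---|---|---|
| $A$ | partitions with at most $n$ rows and $\lambda_1-\lambda_n\le k$ | $\sum\lambda_i$ | $\varepsilon_i$ | none |
| $B$ | $\lambda\in P_k$ with all $\lambda_i\in\frac12+\mathbb Z$ | $\sum(\lambda_i-\frac12)$ | $\varepsilon_i$ | $0$ |
| $C$ | $P_k$ | $\sum\lambda_i$ | $\varepsilon_i$ | none |
| $G$ | $P_k$ | $a+2b$ | $\omega,\ \omega-\alpha_1$ | $0,\ \pm\alpha_1$ |

Upward steps raise the height by one, and flat steps preserve it. The remaining edges, absent in type $A$, are the reverses of upward edges. Two facts are immediate from the table.

**(a)** There is one vertex of height $0$. Every other vertex is the end of an upward edge. (In type $A$, remove a box from the last longest row.)

**(b)** If $u\ne v$ are upward steps, then $u-v$ is a root of the same length as $\alpha_1$. If $\nu,\nu-u,\nu-v$ are vertices, so is $\nu-u-v$.

We shall choose objects $X_\lambda$ of $\mathcal E$ that are isomorphic in $\mathcal C$ to $V_\lambda$. Call an edge $\lambda\to\mu$ *good* if the one-dimensional spaces $\operatorname{Hom}(X_\mu,X_\lambda V)$ and $\operatorname{Hom}(X_\lambda V,X_\mu)$ are elementary. The reverse of a good edge, outside type $A$, is good by bending.

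**Lemma 4.** *Let $\lambda\to\mu\to\nu$ be a path with steps $u,v$. Suppose its first edge is good, as are both edges of every other path of length two from $\lambda$ to $\nu$. Put*
$$x=\langle\mu+\rho,u-v\rangle+|\omega|^2-\tfrac12(|u|^2+|v|^2).$$
*If $x\not\equiv z_U\pmod\kappa$ for all simple $U\subset V^2$ with $V_\nu\subset V_\lambda U$, then $\mu\to\nu$ is good.*

When $u,v\neq0$, the formula reduces to $x=\langle\mu+\rho,u-v\rangle$.

*Proof.* The copies of $V_\nu$ in $X_\lambda VV$ are indexed by the midpoints of these paths. Let $c$ be the matrix of $1\otimes c_{V,V}$ on them. Let $L$ be the matrix of the double braiding of $X_\lambda$ with the first $V$. Then $cLc$ is the double braiding of $X_\lambda V$ with the second $V$. So $L$ and $cLc$ are both diagonal, with $\mu$-entries $\theta_\mu/(\theta_\lambda\theta_V)$ and $\theta_\nu/(\theta_\mu\theta_V)$.

Suppose row $\mu$ or column $\mu$ of $c$ vanishes off the diagonal. Then $c_{\mu\mu}$ is an eigenvalue of $c$, and
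$$c_{\mu\mu}^2=\theta_\lambda\theta_\nu/\theta_\mu^2=\mathbf e(|\omega|^2-x).$$
This contradicts the hypothesis. Hence $c_{\mu\mu'}\ne0$ for some $\mu'\ne\mu$, which says that the elementary composite
$$X_\nu\to X_{\mu'}V\to X_\lambda VV\xrightarrow{1\otimes c_{V,V}}X_\lambda VV\to X_\mu V$$
is nonzero. A nonzero off-diagonal entry in column $\mu$ gives a morphism in the other direction. ∎

### Proof of Theorem 3

We choose the $X_\lambda$ by induction on height so that all edges are good. At height $0$, take $S$ in type $B$ and $\mathbf 1$ otherwise. The loop at $S$ is good, by bending the maps $V\rightleftarrows S^2$.

Suppose all edges between vertices of height at most $h$ are good.

*Upward edges.* Let $\mu$ have height $h$. The projection of $X_\mu V$ onto the sum of its upward summands is elementary, because the complementary projection is. For upward edges from $\mu$ with steps $u\ne v$, (1) and (b) give
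$$\theta_{\mu+u}/\theta_{\mu+v}=\mathbf e(\langle\mu+\rho,u-v\rangle)\ne1.$$
So polynomials in the double braiding separate these summands, and each is an object of $\mathcal E$.

For each $\nu$ of height $h+1$, pick an upward edge $\mu'\to\nu$, and let $X_\nu$ be the corresponding summand of $X_{\mu'}V$. This edge is then good.

Let $\mu\to\nu$ be another upward edge. By (b), $\lambda=\mu+\mu'-\nu$ is a vertex and $\alpha=\mu-\mu'$ is a root. The only paths of length two from $\lambda$ to $\nu$ pass through $\mu$ and $\mu'$. The heights of $\lambda$ and $\nu$ differ by two, so only $U=2\omega$ and $U=2\omega-\alpha_1$ can occur in Lemma 4. For the path through $\mu$,
$$x-z_{2\omega}=\langle\mu+\rho,\alpha\rangle,\qquad x-z_{2\omega-\alpha_1}=\langle\mu'+\rho,\alpha\rangle .$$
Neither lies in $\kappa\mathbb Z$, by (1). So all edges between heights $h$ and $h+1$ are good. It remains to treat the flat edges at height $h+1$.

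*Loops in type $B$.* Choose an upward edge $\lambda\to\mu$ and apply Lemma 4 to $\lambda\to\mu\to\mu$. The only other path is $\lambda\to\lambda\to\mu$, whose edges are good. The coordinates of $\mu+\rho$ are integers, so $x\in\frac12+\mathbb Z$. But $z_U\in\{0,2\}$, so the lemma applies.

*Loops in type $G$.* Let $\mu=(a,b)$ with $a\ge1$. For $u=-\alpha_1,\,0,\,\alpha_1,\,\omega-\alpha_1,\,\omega$, the ratio $\theta_{\mu+u}/\theta_\mu$ is the value of $\mathbf e$ at
$$-\tfrac a3,\quad0,\quad\tfrac{a+2}3,\quad\tfrac{a+3b+5}3,\quad\tfrac{2a+3b+6}3 .$$
These numbers increase strictly and span an interval of length $a+b+2<\kappa$. So the double braiding separates the flat and upward summands of $X_\mu V$. The downward edges are good, so all of $\operatorname{End}(X_\mu V)$ is elementary. By bending, so are all morphisms $X_\mu\rightleftarrows X_\mu V^2$. Since $V$ is a retract of $V^2$ in $\mathcal E$, the loop at $\mu$ is good.

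*Other flat edges in type $G$.* It suffices to treat $\mu\to\nu=\mu+\alpha_1$. If $\mu=(a,b)$, then $\lambda=(a+1,b-1)$ is a vertex of height $h$. The path $\lambda\to\mu\to\nu$ has steps $(\omega-\alpha_1,\alpha_1)$. The other paths have steps $(\alpha_1,\omega-\alpha_1)$, $(0,\omega)$ or $(\omega,0)$, so their edges are good. Here $x=\langle\mu+\rho,\alpha_2\rangle$ is an integer not divisible by $\kappa$, while $z_U\in\{0,\frac23,\frac83\}$. Lemma 4 applies, and the induction is complete.

*Conclusion.* Every $X_\lambda V^m$ now decomposes into objects $X_\nu$ by elementary inclusions and projections. In types $C$ and $G$ this proves the theorem, since the $X_\nu$ are pairwise non-isomorphic.

In type $A$ we also need elementary isomorphisms between $X_\lambda$ and $X_{\lambda+(1^n)}$. They exist because $X_\lambda$ is a retract in $\mathcal E$ of $X_\lambda V^n$, and the only $X_\nu$ of that isomorphism class in its decomposition is $X_{\lambda+(1^n)}$.

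In type $B$ we have shown that all morphisms between the objects $SV^m$ are elementary. By bending, so are all morphisms $S^2\rightleftarrows V^m$. Every summand of $S^2$ occurs in a power of $V$. So the identity of any odd power of $S$ is a sum of elementary composites through objects $SV^m$. This proves the theorem for odd powers, and bending gives it for even powers. There are no nonzero morphisms between powers of opposite parity. ∎

**Corollary 5.** *A monoidal auto-equivalence $F$ that fixes every simple object up to isomorphism is trivial.*

*Proof.* An isomorphism $\phi:F(W)\to W$ induces isomorphisms $\phi_m:F(W^m)\to W^m$. The maps $f\mapsto\phi_bF(f)\phi_a^{-1}$ on $\operatorname{Hom}(W^a,W^b)$ respect composition and tensor product. They fix $\operatorname{End}(W^2)$ pointwise, because $W^2$ is multiplicity free.

They act by scalars on the other generating spaces, with inverse scalars on spaces of opposite direction. Rescale $\phi$ so that the scalar on $\operatorname{Hom}(\mathbf 1,W^n)$ is $1$. In type $G$, bending then shows that the scalar on $\operatorname{Hom}(W,W^2)$ equals its inverse. Replacing $\phi$ by $-\phi$ if necessary makes it $1$.

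By Theorem 3, every morphism is now fixed. So $(\phi_m)$ is a monoidal natural isomorphism on the powers of $W$. It extends to their summands, and hence to $\mathcal C$. ∎

Thus $\operatorname{Eq}$ is a subgroup of the group in Theorem 2. It remains to decide which permutations lift, and which lifts are braided.

## 4. Simple currents and type $A$

**Lemma 6.** *Each $\pi_a$ in Theorem 2 lifts to $\mathcal C$. The lift is braided if and only if $\beta:=\theta_{J^a}\exp(-2\pi ia/n)$ equals $1$.*

*Proof.* Put $g=J^a$. By (4), $\theta_g^n=1$. (In type $A$ with $n$ even, $\gcd(1+ka,n)=1$ forces $ka$ to be even.) Since $c_{g,g}=\theta_g$, naturality of the braiding gives $f\otimes1_g=1_g\otimes f$ for any isomorphism $f:g^n\to\mathbf 1$. Reducing exponents by $f$ therefore gives associative isomorphisms $g^ig^j\to g^{i+j}$ for $i,j\in\mathbb Z_n$.

For $X,Y$ of degrees $i,j$, put $F(X)=g^iX$, with tensor structure
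$$g^iXg^jY\xrightarrow{1\otimes c_{X,g^j}\otimes1}g^ig^jXY\to g^{i+j}XY.$$
This is coherent by the hexagon axioms. Under it, $c_{FX,FY}$ differs from $F(c_{X,Y})$ by $c_{g^i,g^j}$ and the double braiding of $g^i$ with $Y$. The product of these scalars is $\beta^{ij}$. ∎

**Types $B$ and $C$.** For $\pi_1$ we get $\beta=(-1)^{k+1}$ in type $B$ and $\beta=-i^{rk}$ in type $C$. The permutation $\pi_1$ moves $W$, except in type $B$ at level $1$ and type $C$ with $(r,k)=(2,1)$. In those cases $W$ is the only odd simple object and $\pi_1$ is trivial. This proves Theorem 1 in type $B$ for $k\ne2$ and in type $C$ for $r\ne k$. Type $G$ with $k\ne3,4$ follows from Corollary 5 alone.

**Type $A$.** The Dynkin diagram automorphism preserves the Hopf structure and $R$-matrix of the quantum group. So duality has a braided lift, and all permutations in Theorem 2 lift.

Tensoring with $J$ rotates the affine Dynkin labels, which for $V$ are $(k-1,1,0,\dots,0)$. Hence the $\pi_a$ with $a\in\mathbb Z_n$ are distinct, unless $n=k=2$, when all are trivial. Duality commutes with them. If $n,k\ge3$ it is not one of them, since $V^*$ is not of the form $J^aV$. Otherwise it equals $\pi_0$ (for $n=2$), $\pi_{-2}$ (for $k=1$) or $\pi_{-1}$ (for $k=2$). This accounts for the factor $\mathbb Z_2^\delta$.

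Assume $(n,k)\neq(2,2)$. Since $\deg J=k$, we have $\pi_a\pi_b=\pi_{a+b+kab}$. So $a\mapsto1+ka$ identifies the group of the $\pi_a$ with
$$\{x\in\mathbb Z_{kn}^\times:x\equiv1\bmod k\}.$$
Let $\ell^j$ be a prime power exactly dividing $n$. If $\ell\nmid k$, the factor of this group at $\ell$ is $\mathbb Z_{\ell^j}^\times$. If $\ell\mid k$, it is cyclic of order $\ell^j$, with one exception: for $\ell=2$ and $k\equiv2\pmod4$ it is $\mathbb Z_{2^{j+1}}^\times\cong\mathbb Z_2\times\mathbb Z_{2^{j-1}}$. For $j=1$ this last group is cyclic anyway, so we obtain the stated formula for $\operatorname{Eq}$.

By Lemma 6 and (4), the lift of $\pi_a$ is braided exactly when
$$a(2+ka)\equiv0\quad\text{modulo }n\ (n\text{ odd}),\qquad\text{modulo }2n\ (n\text{ even}).$$
Every solution $a\in\mathbb Z_n$ has $(1+ka)^2\equiv1\pmod n$, so it is admissible, and it has $\pi_a^2=\mathrm{id}$. We count solutions modulo each $\ell^j$.

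- For odd $\ell$, the solutions are $a=0$ and, if $\ell\nmid k$, also $a=-2/k$.
- For $\ell=2$ and $k$ even, the condition is $a(1+\frac k2a)\equiv0\pmod{2^j}$. It has one solution if $4\mid k$, and two otherwise.
- For $\ell=2$ and $k$ odd, $a=2b$ with $b(1+kb)\equiv0\pmod{2^{j-1}}$. There is one solution if $j=1$, and two otherwise.

There are $2^{p+t}$ solutions in all, which finishes type $A$.

## 5. Type $G$ at level $3$ and type $B$ at level $2$

Since $\mathcal C$ is modular, its centre is $\mathcal C\boxtimes\mathcal C^{\rm rev}$ [EGNO, §8.20]. A simple object $X\boxtimes Y$ has underlying object $XY$ and twist $\theta_X/\theta_Y$. Each $F\in\operatorname{Eq}$ induces a braided auto-equivalence $\tilde F$ of the centre lying over $F$. By the definition of the centre, $F$ is braided exactly when $\tilde F$ preserves $\mathcal C\boxtimes\mathbf 1$.

**Lemma 7.** *Suppose $W$ is not a product of two non-invertible objects. Then for each $F\in\operatorname{Eq}$ there is a sign $\epsilon$ such that $\theta_{F(U)}=\theta_U^\epsilon$ for all simple $U\subset WW^*$.*

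*Proof.* Write $\tilde F(W\boxtimes\mathbf 1)=X\boxtimes Y$. Since $XY\cong F(W)$, one factor is invertible. If $Y$ is, then $\tilde F(WW^*\boxtimes\mathbf 1)$ lies in $\mathcal C\boxtimes\mathbf 1$, so $\tilde F(U\boxtimes\mathbf 1)=F(U)\boxtimes\mathbf 1$. Comparing twists gives $\epsilon=1$. If $X$ is invertible, then $\tilde F(U\boxtimes\mathbf 1)=\mathbf 1\boxtimes F(U)$ and $\epsilon=-1$. ∎

### Type $G$ at level $3$

The simple objects have dimensions $1,d,d,d,d+1,d+2$, where $d=\dim V=(3+\sqrt{21})/2$. So Lemma 7 applies with $U=V$. The twists of $\Lambda_1,\Lambda_2,3\Lambda_1$ are $\mathbf e(2),\mathbf e(4),\mathbf e(8)$, and $\kappa=7$. Neither $4$ nor $8$ is $\pm2$ modulo $7$. Hence $\operatorname{Eq}$ is trivial.

### Type $B$ at level $2$

**Necessity.** Lemma 7 applies to $S$, because every odd simple object has dimension $\sqrt N$. Take $U=Y_1$. By (5), $\sigma_s$ can lift only if $s^2=\pm1$ in $\mathbb Z_N$.

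**Existence.** The objects $\mathbf 1,J$ span a copy of $\operatorname{Rep}\mathbb Z_2$. So $\mathcal C$ is the equivariantisation $\mathcal D^{\mathbb Z_2}$ of the category $\mathcal D$ of modules over $\mathbf 1\oplus J$ [EGNO, §8.23].

In $\mathcal D$, each $Y_j$ splits into two invertible objects, exchanged by the generator $T$ of $\mathbb Z_2$. Both $S$ and $JS$ become one simple object $M$. By (5), the invertible objects form a group $\mathbb Z_N$, with $Y_j$ lying over $j\oplus(-j)$, and $M^2=\bigoplus_{a\in\mathbb Z_N}a$. (See also [ACRW, §3].)

Tambara and Yamagami [TY] proved that a fusion category with these rules has the following form, for a nondegenerate symmetric bicharacter $\chi$ and $\tau=\pm N^{-1/2}$. Its only nontrivial associators are
$$\alpha_{a,M,b}=\chi(a,b),\qquad\alpha_{M,a,M}=\bigoplus_b\chi(a,b),\qquad\alpha_{M,M,M}=\big(\tau\chi(a,b)^{-1}\big)_{a,b}.$$
Reversing the tensor product inverts these matrices, and so replaces $\chi$ by $\chi^{-1}$. Now $\chi(sa,sb)=\chi(a,b)^{s^2}$. So the relabelling $a\mapsto sa$, $M\mapsto M$ is a monoidal equivalence
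$$T_s:\mathcal D\to\mathcal D\quad(s^2=1),\qquad T_s:\mathcal D\to\mathcal D^{\otimes\rm op}\quad(s^2=-1).$$

The analogue of Theorem 3 holds for $M\in\mathcal D$. Indeed, bending $a\rightleftarrows M^2$ gives isomorphisms $aM\rightleftarrows M$. So odd powers of $M$ split into copies of $M$ by elementary morphisms, and even powers follow by bending. The proof of Corollary 5 therefore applies to $\mathcal D$, and we may take $T=T_{-1}$.

The rest of the $\mathbb Z_2$-action is a monoidal isomorphism $\gamma:T^2=\mathrm{id}\to\mathrm{id}$. Since $aM\cong M$, it is $1$ on every invertible object. Thus $T_s$ commutes strictly with $T$ and preserves $\gamma$.

So $T_s$ induces a monoidal equivalence from $\mathcal C$ to $\mathcal C$ or to $\mathcal C^{\otimes\rm op}$, sending $Y_j$ to $Y_{sj}$. The braiding makes the identity functor a monoidal equivalence $\mathcal C^{\otimes\rm op}\simeq\mathcal C$. Since $\pi_1$ also lifts, we obtain
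$$\operatorname{Eq}\cong\mathbb Z_2\times\{s\in\mathbb Z_N^\times:s^2=\pm1\}/\{\pm1\}.$$
This group has exponent $2$. The equation $s^2=1$ has $2^w$ solutions. The equation $s^2=-1$ is solvable exactly when every prime dividing $N$ is $1$ modulo $4$. This gives the stated $\operatorname{Eq}$.

**Braided lifts.** A braided $F$ has $s^2=1$ by (5), and fixes $S$ because $\theta_{JS}=-\theta_S$.

Conversely, let $F$ lift $\sigma_s$ with $s^2=1$. In the proof of Lemma 7, the case $\epsilon=-1$ is impossible because $\theta_{Y_1}$ is not real. So $\tilde F(S\boxtimes\mathbf 1)$ is $S\boxtimes\mathbf 1$ or $JS\boxtimes J$. The latter has twist $-\theta_S$ and is excluded. Since $S$ generates $\mathcal C$, the functor $F$ is braided. Hence $\operatorname{EqBr}\cong\mathbb Z_2^{w-1}$.

## 6. Type $C$ with $r=k$ and type $G$ at level $4$

Let $\mathcal T$ be the linear monoidal category spanned by unoriented tangle diagrams (type $C$) or planar trivalent graphs (type $G$), up to planar isotopy. Its objects are the numbers of boundary points.

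**Lemma 8.** *Let $\Phi,\Phi':\mathcal T\to\mathcal C$ be linear monoidal functors sending one point to $V$ and $V'$, where $V'$ is the image of $V$ under a fusion ring automorphism. Suppose that $\Phi$ is full and that $\Phi,\Phi'$ agree on closed diagrams. Then $F\Phi\cong\Phi'$ for some $F\in\operatorname{Eq}$.*

*Proof.* Both functors define the same pairing $\mathcal T(m,0)\times\mathcal T(0,m)\to\mathbb C$. The composition pairing between $\operatorname{Hom}(X,\mathbf 1)$ and $\operatorname{Hom}(\mathbf 1,X)$ in $\mathcal C$ is perfect. Since $\Phi$ is full, our pairing has radical $\ker\Phi$ and rank
$$\dim\operatorname{Hom}(\mathbf 1,V^m)=\dim\operatorname{Hom}(\mathbf 1,V'^m).$$
This rank forces $\Phi'$ to be surjective on both spaces, with the same kernels as $\Phi$. By bending, the same holds on all morphism spaces.

So $\Phi(f)\mapsto\Phi'(f)$ is a fully faithful monoidal functor on the powers of $V$. It extends to $\mathcal C$, and is an equivalence because $\mathcal C$ has finitely many simple objects. ∎

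Below, $c$ is the crossing and $E$ is the cup-cap. A quarter turn exchanges $c$ with $c^{-1}$, and $1$ with $E$.

### Type $C$ with $r=k$

Put $q=\mathbf e(1/4)$, so that $q^{2r+1}=i$. The standard eigenvalues of $c=c_{V,V}$ on the summands $2\Lambda_1,\Lambda_2,0$ are $q$, $-q^{-1}$ and $-q^{-2r-1}=i$ (see [LR]).

Choose a cup and cap satisfying the zigzag identities. Together with $c$ they define $\Phi$. It is full by Theorem 3, since the three eigenvalues are distinct. The same cup and cap, with the braiding $(-1)^{\deg X\deg Y}c_{Y,X}^{-1}$, define $\Phi'$. Its crossing is $-c^{-1}$.

The eigenvalues show that $c-c^{-1}-(q-q^{-1})1$ is a multiple of $E$. A quarter turn determines the multiple, and we get Kauffman's relations
$$c-c^{-1}=(q-q^{-1})(1-E),\qquad c\circ\cup=i\,\cup .$$
These also hold for $-c^{-1}$. Together with the loop value and the second and third Reidemeister moves, they evaluate every link diagram: change crossings until it is an unlink.

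Lemma 8 now gives $F$ with $F(V)=V$ and $F(c)=-c^{-1}$. It exchanges $2\Lambda_1$ and $\Lambda_2$, so it lifts transposition. It is not braided, since these objects have different twists. For even $r$, the other two nontrivial auto-equivalences send $V$ to $JV$, whose twist is $-\theta_V$. They are not braided either. This finishes type $C$.

### Type $G$ at level $4$

Let $X$ be either $V$ or $V'=V_{2\Lambda_2}$, and put $\zeta=e^{\pi i/12}$. By Theorem 2, $X^2=\mathbf 1\oplus X\oplus P\oplus Q$. Here $Q=V_{2\Lambda_1}$, and $P$ is $V_{\Lambda_2}$ or $V_{4\Lambda_1}$ respectively. The quantum Weyl formula and (2) give the same data for both choices:

| | $\mathbf 1$ | $X$ | $P$ | $Q$ |
|---|---|---|---|---|
| dimension | $1$ | $2+\sqrt6$ | $3+\sqrt6$ | $4+2\sqrt6$ |
| twist | $1$ | $i$ | $-1$ | $-\zeta^2$ |

We show that these data determine the values of all closed trivalent graphs.

*The crossing.* By the twists, $c=c_{X,X}$ has eigenvalues $\pm i,\pm\zeta^{-3},\pm1,\pm\zeta$. Put $a=\sqrt2+\sqrt3$ and $b=3+\sqrt6$. The identity $\operatorname{tr}c=\theta_X\dim X$ reads
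$$\pm i\ \pm a(1-i)\ \pm b\ \pm\big(a+b+i(b-a)\big)=i(b-1).$$
Its real and imaginary parts force the eigenvalues to be $-i,-\zeta^{-3},-1,\zeta$.

Rotation acts on $\operatorname{Hom}(\mathbf 1,X^m)$ by $\theta_Xc_{X,X^{m-1}}$. This is $i\cdot(-i)=1$ for $m=2$, and $i\zeta^{-6}=1$ for $m=3$. So the cup and the trivalent vertex $y:X\to X^2$ are rotation invariant, and they define a functor $\mathcal T\to\mathcal C$. A circle has value $\dim X$. Scale $y$ so that a bigon equals a strand.

*Triangles and squares.* Let $I\in\operatorname{End}(X^2)$ be the two-vertex graph that projects onto $X$, and let $H$ be its quarter turn. The eigenvalues give the first relation below, and a quarter turn gives the second:
$$c-\zeta c^{-1}=(\zeta-1)1+\beta E+\gamma I,\qquad c^{-1}-\zeta c=(\zeta-1)E+\beta1+\gamma H.\tag{6}$$
The constants $\beta,\gamma$ do not depend on the choice of $X$. Moreover $\gamma=(\xi+1)(\xi-\zeta)/\xi\ne0$, where $\xi=-\zeta^{-3}$.

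Since $\zeta^2\ne1$, we can solve (6) for $c$ in terms of $1,E,I,H$. The coefficients are independent of $X$, and those of $I$ and $H$ are nonzero. As $1,E,I,c$ form a basis of $\operatorname{End}(X^2)$, so do $1,E,I,H$.

The second relation also determines the four eigenvalues of $H$. So it expresses the triangle $Hy$ as a multiple of $y$, and the square $H^2$ in the basis $1,E,I,H$. All coefficients are again independent of $X$.

*Pentagons.* Expand the crossings in the naturality identity
$$(1\otimes c)(c\otimes1)(1\otimes y)=(y\otimes1)\,c.$$
The term $(1\otimes H)(I\otimes1)(1\otimes y)$ is a pentagon, and its coefficient is nonzero. The other three terms with five vertices contain a square or a triangle. So a pentagon is a combination of graphs with fewer vertices, with coefficients independent of $X$.

*Closed graphs.* Consider an innermost component of a closed graph. If it has a bridge, its value is zero, since $\operatorname{Hom}(\mathbf 1,X)=0$. Otherwise it is a circle or, by Euler's formula, has a bounded face with at most five sides. The relations above reduce it. By induction, every closed graph has the same value for $X=V$ and $X=V'$.

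The functor for $X=V$ is full by Theorem 3. So Lemma 8 gives $F$ with $F(V)=V'$. The two crossings are the same combination of $1,E,I,H$, so $F(c_{V,V})=c_{V',V'}$ and $F$ is braided. Hence $\operatorname{Eq}=\operatorname{EqBr}\cong\mathbb Z_2$.

This completes the proof of Theorem 1. ∎
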